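# The Critical Diffusion Rate and the Hierarchy of a Network of Complementary Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents that reinforce one another through complementary attributes can organize into a hierarchy. In the bit-string model of Copelli, Zorzenon dos Santos and Sá Martins, this hierarchy and its destruction by fast diffusion of activity were found by simulation. We prove both for the stochastic model, with its two update steps applied in sequence, and we obtain the exact exponent of the transition. For long strings of $b$ bits, maximal activity $b^\alpha$ and any fixed mismatch window, the critical diffusion rate is $b^{-\gamma_c+o(1)}$, where $\gamma_c=\max_{j\ge1}\min\{2-\alpha/j,\,1+\alpha/(2j)\}$. Above this rate, highly active agents are present for a vanishing fraction of the time, whatever the initial condition. Below it, apart from finitely many exponents, there are networks that last for a stretched exponential time. We determine their total activity and the number, positions and weights of the peaks in their activity distribution.

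## 1 Introduction

Many biological and social networks consist of nodes that cooperate because their attributes are complementary. Copelli, Zorzenon dos Santos and Sá Martins [1] modelled such systems with bit-string agents whose activities are reinforced by complementary partners, limited by suppression, and spread by mutation. Their simulations, with 8 to 16 bits, showed a stable network with a multi-modal activity distribution. At larger diffusion rates the network gave way to short spikes and then to disorder. They also observed a carrying capacity, and asked how it depends on the string length and the mismatch window. We know of no later analytical treatment of the model.

Related systems have been studied along two lines. The first is quasispecies theory [2], from which we borrow the grouping of strings by Hamming distance [3]. Cerf [4] and Cerf and Dalmau [5] proved an error threshold and found the mutant distribution for a finite population with a fixed fitness peak. Closest to our problem, Obermayer and Frey [6] treated replicators catalysed by complementary strings, using rate equations and moment closure. These models have a fixed total population, and their typical thresholds lie at a number of mutations per copy of order one. The second line concerns idiotypic networks [7, 8]. There, groups of nodes have been classified on the same complementarity graph, but a node is only empty or occupied.

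Here we ask at which diffusion rate the network of [1] ceases to be sustainable, and what its hierarchy is. We use no mean-field or closure approximation. The transition turns out to occur while almost every copy is still exact. The rare mutants are weakly suppressed, so they accumulate and dilute the encounters between the leading agents. This mechanism gives a critical exponent that is independent of the mismatch window. In the ordered phase, it also stabilizes a geometric ladder of activity levels.

## 2 The model

The agents are the strings $i\in\{0,1\}^b$. We write $d$ for the Hamming distance and $\bar i$ for the complement of $i$. Two agents are *partners*, $i\sim k$, if $d(\bar i,k)\le m$. Agent $i$ holds $N_i(t)$ units of activity, and is *active* if $N_i>0$. The parameters $m$ and $K$ are called Maxfit and $N_{max}$ in [1]. A time step has two parts.

1. **Suppression.** Each unit of agent $i$ dies independently with probability $\min(1,N_i/K)$. Let $Y_i$ be the number of survivors, $T=\sum_iY_i$ and $S=\sum_iY_i^2$.
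2. **Reinforcement.** Each pair of partners $\{i,k\}$ makes $Y_iY_k$ independent trials, each of which gives birth to a unit with probability $Y_iY_k/\binom T2$. The newborn takes $i$ or $k$ as its parent with equal probability. It goes to the string obtained by flipping each bit of the parent with probability $M$, the diffusion rate.

Thus $N_i(t+1)$ is $Y_i$ plus the arrivals at $i$. The reinforcement formulas of [1] could also be read as using the activities from before suppression. Our results concern the sequential rule above, and Section 4 explains why the order matters.

A newborn with parent $i$ goes to $l$ with probability $Q(i,l)=M^{d(i,l)}(1-M)^{b-d(i,l)}$. Given $Y$, the mean *production* of $i$ and the mean *inflow* to $l$ are

$$P_i=\frac{Y_i^2\sum_{k\sim i}Y_k^2}{T(T-1)},\qquad I_l=\sum_iQ(i,l)P_i, \tag{1}$$

and both vanish if $T\le1$. Since $Q$ is doubly stochastic and $S\le KT$,

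$$I_l\le\max_iP_i,\qquad P_i\le 2K^2S/T^2,\qquad \sum_iP_i\le2K^2. \tag{2}$$

We follow the largest activity and the correlation introduced in [1],

$$s=\frac{2^b\sum_iN_iN_{\bar i}-(\sum_iN_i)^2}{2^b\sum_iN_i^2-(\sum_iN_i)^2}.$$

We let $b\to\infty$ with $m\ge0$ fixed and $K=b^{\alpha+o(1)}$, where $\alpha>0$. The empty state is absorbing, so order means survival for a long time. Put $t_*=\lfloor\exp(b^c)\rfloor$, where $c>0$ is a sufficiently small constant depending on the exponents in each statement. *With overwhelming probability* means with probability at least $1-\exp(-b^c)$ for large $b$.

## 3 Results

Define

$$\gamma_c(\alpha)=\max_{j=1,2,\dots}\ \min\Big\{2-\frac\alpha j,\ 1+\frac{\alpha}{2j}\Big\}. \tag{3}$$

This is a sawtooth function with values in $(1,4/3]$. It reaches $4/3$ when $3\alpha/2$ is an integer.

Call $\gamma>1$ *resonant* if $\gamma=2$, or if $2\alpha/\gamma$ or $2(\alpha+1)/\gamma$ is an integer. For each $\alpha$ there are finitely many resonant values.

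**Theorem 1 (the transition).**

*(a) Let $1<\gamma<\gamma_c$ and $b^{-\gamma}\le M\le1/2$. There is $\epsilon>0$ such that, from any initial configuration, the following holds with overwhelming probability. Every window of $K$ consecutive times in $[2bK,t_*]$ contains at most $b^{-\epsilon}K$ times at which $\max_iN_i>b^{-\epsilon}K$.*

*(b) Let $M=b^{-\gamma+o(1)}$ with $\gamma>\gamma_c$ non-resonant, and let $\delta>0$. There are initial configurations from which, with overwhelming probability, $\max_iN_i\ge K/3$ and $s\ge1-\delta$ at all times up to $t_*$.*

A heuristic explains (3). An agent of activity about $K$ sends about $KM^j$ units per step to each of about $b^j$ agents at distance $j$. Suppression holds each of these at mean activity about $\min(KM^{j/2},K^2M^j)$. By (1), a leading pair sustains itself only if $T\lesssim K^{3/2}$. Imposing this for every $j$ gives (3).

The proofs use two standard tools, an exponential martingale bound as in [9] and a drift argument as in [10]. Put $\eta=b^{-c}$ and $h=\lceil b^{3c}\rceil$.

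**Lemma 1.** *Let $\chi_1,\chi_2,\dots\in[0,1]$ be revealed one at a time. Let $\Sigma_n$ be the sum of the first $n$, and $\Lambda_n$ the sum of their conditional means. With probability at least $1-2e^{-\eta h}$, we have $|\Sigma_n-\Lambda_n|\le\eta\Lambda_n+h$ for all $n$.*

*Proof.* For $\theta=\pm\eta$, convexity gives $e^{\theta\chi}\le1+(\theta+\theta^2)\chi$. Hence $\exp[\theta(\Sigma_n-\Lambda_n)-\eta^2\Lambda_n]$ is a positive supermartingale started at 1. It ever exceeds $e^{\eta h}$ with probability at most $e^{-\eta h}$. ∎

We apply this to counts of births and deaths, and call $\Lambda_n$ the *mean* of the count. Since $\eta h\ge b^{2c}$, we may start polynomially many counts, in expectation, at each time up to $t_*$. With overwhelming probability they all obey the lemma.

We may also assume that, in every step,

$$\text{every agent } l \text{ receives at most } 2I_l+h \text{ units.} \tag{4}$$

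Indeed, at most $2K^2$ agents have $I_l\ge1$, and Lemma 1 covers them. The others violate (4) with total probability at most $\sum_l I_l^h/h!\le2K^2/h!$.

**Lemma 2.** *Suppose $u_0\le a$ and $u_{t_2}-u_{t_1}\le\delta+\sum_{t_1\le t<t_2}g_t$ for all $t_1<t_2\le\tau$. Suppose also that $g_t\le\delta$ always, and $g_t\le0$ whenever $u_t>a$. Then $u_t\le a+2\delta$ for $t\le\tau$.*

*Proof.* Take $t_1$ to be the last time up to $t$ at which $u\le a$. ∎

We call $g_t$ the *drift*. Lower bounds follow by changing signs.

**Proof of Theorem 1(a).** Choose $j$ attaining (3), and put $G=\binom bj$. Let $p$ be the probability that a newborn has between $j$ and $b-j$ bits flipped. The probability of at least $j$ flips increases with $M$, and that of more than $b-j$ flips is exponentially small. Hence $p\ge b^{-j(\gamma-1)+o(1)}$. As $\gamma<\gamma_c$, there is $\sigma>0$ with

$$p\sqrt K\ge b^\sigma,\qquad pG\ge b^\sigma K. \tag{5}$$

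Put $\kappa=b^{-\sigma/2}$, and take $c$ so small that $h=o(\sqrt K)$. Call a step *productive* if $\max_iP_i\ge\kappa K$. We show that productive steps are rare.

*Step 1: one-step bounds.* At most $K2^b$ units survive the first suppression. In each step every unit dies with probability at least $1/K$, and at most $2K^2$ are born on average. So the expected total activity is at most $3K^3$ for $t\ge2bK$. From then on we may apply Lemma 1 to every active agent.

Write $T_t$ and $S_t$ for the values in step $t$, and $B_t$ for the number of births. Lemma 1 gives

$$Y_i\le K/3,\qquad \tfrac12\sum_iP_i-h\le B_t\le3K^2. \tag{6}$$

It also gives $Y_i\le N_i-N_i^2/(2K)+h$ when $N_i\le K$. Finally, the suppression in step $t+1$ kills at least $S_t/(2K)-h$ units.

*Step 2: births accumulate on weak agents.* Consider the $O(\log b)$ scales $U=2^kK^{3/2}\le8K^2/\kappa$, with $k=0,1,\dots$. Fix one and put

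$$\nu=\lceil10U/G\rceil,\qquad H(N)=\sum_i\min(N_i,\nu),\qquad H_t=H(Y(t)).$$

By (5), $\nu=o(pK)$ and $\nu K=o(U)$.

Reveal the destinations of the $B_t$ newborns one at a time. While $H\le5U$, at most $G/2$ agents have activity $\nu$ or more. With probability $p$, the destination is uniform on a Hamming sphere of at least $G$ points. Each newborn therefore raises $H$ with probability at least $p/2$, and

$$H(N(t+1))\ge\min\{5U,\ H_t+pB_t/4-h\}.$$

Now consider the next suppression. By (6), at most $6B_t/K$ agents have $N_i>K/2$. Together they lower $H$ by at most $6\nu B_t/K$.

Any other agent lowers $H$ by at most $16(\nu/K)\min(N_i,\nu)$ on average. If $N_i\le4\nu$, this holds because its mean number of deaths is $N_i^2/K$. If $4\nu<N_i\le K/2$, it holds because Chebyshev's inequality gives

$$\Pr(Y_i<\nu)\le\frac{N_i^2/K}{(N_i/4)^2}=\frac{16}K.$$

Applied to these losses divided by $\nu$, Lemma 1 bounds their sum by $32\nu H(N(t+1))/K+\nu h$. Since $6\nu B_t/K\le\min(pB_t/8,U)$ and $h\le U/K$, we obtain

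$$H_{t+1}\ge\min\{4U,\ H_t+pB_t/8\}-162\,\nu U/K. \tag{7}$$

If $T_t\le U$, then $H_t\le U$, and the minimum in (7) exceeds $H_t$ by at least $(p/8)\min(B_t,U)$. Summing the increments of $\min(H_t,4U)$ over a window of $K$ steps gives

$$\sum_{t:\,T_t\le U}\min(B_t,U)=O(\nu U/p)=O(b^{-\sigma}U^2/K). \tag{8}$$

The last equality uses $\nu\le1+10U/G$, $U\ge K^{3/2}$ and (5).

Next follow the *capped total* $\min(\text{total activity},U)$ through both parts of each step. It rises only in reinforcements with $T_t<U$, and then by at most $\min(B_t,U)$. Also $U\le b^{-\sigma}U^2/K$. Hence the sum of its decreases over the window is $O(b^{-\sigma}U^2/K)$ as well.

*Step 3: counting productive steps.* In a productive step, (2) and (6) give

$$B_t\ge\kappa K/4,\qquad S_t\ge\kappa T_t^2/(2K),\qquad T_t\le2K^2/\kappa.$$

Assign the step to the smallest scale $U\ge2T_t$. There are three cases.

- If $U=K^{3/2}$, then $\min(B_t,U)\ge\kappa U^2/(4K^2)$.
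- If $B_t\ge U/2$, then $\min(B_t,U)\ge\kappa U^2/(16K^2)$.
- Otherwise $T_t>U/4$, and the total after the births is below $U$. The next suppression lowers the capped total by at least $S_t/(2K)-h\ge\kappa U^2/(128K^2)$.

In each case the step contributes at least $\kappa U^2/(128K^2)$ to one of the two sums bounded in Step 2. Adding over the scales, a window contains $O(Kb^{-\sigma}\kappa^{-1}\log b)$ productive steps.

*Step 4: decay between productive steps.* Put $x_i=N_i/K$. In an unproductive step, each agent receives at most $2\kappa K+h$ units, by (2) and (4). After one such step $x_i\le1$. In each further one,

$$x_i(t+1)\le x_i-x_i^2/2+3\kappa.$$

This preserves the bound $x_i\le4\sqrt\kappa$. Above that bound, it raises $1/x_i$ by at least $1/4$. So $1+\lceil\kappa^{-1/2}\rceil$ consecutive unproductive steps force $\max_iN_i\le4b^{-\sigma/4}K$. By Step 3, this bound fails at only $O(Kb^{-\sigma/4}\log b)$ times in the window. Take $\epsilon=\sigma/5$. ∎

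We now construct the ordered states. Let $L_0$ be a set of polynomially many agents, closed under complementation. Let $L_j$, the *$j$-th rank*, be the set of agents at distance exactly $j$ from $L_0$. We call $L_0$ a *core* if the following hold for each fixed $j$, uniformly over agents.

- **(C1)** Each agent of $L_0$ has the same number $D\ge1$ of partners in $L_0$, and every other agent has $o(D)$. Every agent has $O(b^jD)$ partners in $L_j$.
- **(C2)** $|L_j|$ is of order $b^j|L_0|$.
- **(C3)** There is a constant $w_j\ge1$, with $w_0=1$, such that $\sum_{i\in L_0}\theta^{d(i,l)}=(1+o(1))w_j\theta^j$ for $l\in L_j$ whenever $b\theta\to0$.

To obtain examples, take $\ell\le b^{O(1)}$ strings which, together with their complements, lie at mutual distances at least $b/3$. Random strings have this property with high probability. Place one of the following blocks around each of these $2\ell$ centres. Distant blocks add at most $|L_0|\theta^{b/4}$ to the sum in (C3).

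*Cubes, for any $m$.* Let the first $n=\lceil\log\log b\rceil$ bits vary freely. Then $D=\sum_{k\le m}\binom nk$, while an outside agent has at most $\sum_{k<m}\binom nk=o(D)$ partners in the core. Any agent has at most $\binom{b-n}jD$ partners in $L_j$, and $|L_j|=\binom{b-n}j|L_0|$. The nearest block contributes $\theta^j(1+\theta)^n$ to (C3), so $w_j=1$.

*Balls, for $m=2r\ge2$.* Take Hamming balls of radius $r$. Then $D=\sum_{k\le r}\binom bk$ and $|L_j|=2\ell\binom b{r+j}$. Let $l$ differ from a centre in $r+j$ positions. A point of that ball at distance $j+k$ from $l$ differs from the centre in at most $k/2$ other positions, so there are $O(b^{\lfloor k/2\rfloor})$ such points. This gives (C3) with $w_j=\binom{r+j}j$. It also shows that an outside agent has $O(b^{r-1})$ partners in the core.

Now let $M=b^{-\gamma+o(1)}$ with $\gamma>1$ non-resonant, and put

$$J=\lfloor2\alpha/\gamma\rfloor,\qquad A_j=K\sqrt{w_jM^j},\qquad Z=|L_{J+1}|A_{J+1}^2,\qquad \phi(x)=x(1-x)^2.$$

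Then $A_J$ grows and $A_{J+1}$ decays as a power of $b$. The *periphery* $\Pi$ consists of the agents at distance more than $J$ from the core. The activity $xK$ of a core agent will be set by the balance condition

$$|L_0|Kx(1-x)+\sum_{j=1}^J|L_j|A_jx+Zx^2=(1+o(1))\sqrt{DK^3}\,\phi(x). \tag{9}$$

The terms on the left have sizes $|L_0|Kb^{e_j+o(1)}$ for $j=0,\dots,J+1$, where

$$e_j=\min\{j(1-\gamma/2),\ \alpha+j(1-\gamma)\}. \tag{10}$$

If $\gamma>2$, then $e_0$ is strictly the largest. If $\gamma<2$, then $e_0<\dots<e_J\ne e_{J+1}$. So exactly one term dominates: the core, the last rank $L_J$ with $J\ge1$, or the periphery. We call $x$ *admissible* if $1/3<x<1/\sqrt3$, with the further requirement $x=1/2$ when the core dominates.

Put $\zeta=b^{4c}$ and $W=Z+\zeta$. Take $c$ so small that $\zeta^2bM\to0$, $\zeta=o(\sqrt K)$ and $\zeta=o(A_J)$. Let $R$ be the number of active agents in $L_{J+1}$, and let $F=\sum_{l\in\Pi}N_l-R$ be the remaining peripheral activity. The distance of a configuration from the hierarchy is

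$$\Delta(N)=\max\Big\{\max_{j\le J,\ l\in L_j}\Big|\frac{N_l}{A_j}-x\Big|,\ \frac{|R-Zx^2|}W,\ \frac FW,\ \max_{l\in\Pi}\frac{N_l}\zeta\Big\}.$$

Rounding gives configurations with $\Delta=o(1)$.

**Theorem 2 (the hierarchy).** *Suppose that a core and a fixed admissible $x$ satisfy (9). There is a constant $C$ such that, for every sufficiently small fixed $\delta>0$, the following holds. If $\Delta(N(0))\le\delta$, then with overwhelming probability $\Delta(N(t))\le C\delta$ for all $t\le t_*$.*

**Proof.** Fix a small $\delta_1>0$. Let $\tau$ be the first time at which $\Delta>\delta_1$, or $t_*$ if that is earlier. We show that $\Delta=O(\delta)$ up to and including time $\tau$, with constants independent of $\delta$. For small $\delta$ this forces $\tau=t_*$. All one-step estimates below are for $t<\tau$, when only polynomially many agents are active.

*Step 1: flows.* Put $z_t=T_t/\sqrt{DK^3}$ and $y_i=Y_i/K$. Lemma 1 and (9) give $z_t=\phi(x)+O(\delta_1)$. By (C1), the partners of any agent that lie outside the core have squared activities summing to at most

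$$\sum_{j=1}^JO(b^jDK^2M^j)+O(\zeta\sqrt{DK^3})=o(DK^2).$$

Let $\langle\cdot\rangle_i$ denote the average over the core partners of $i$. Then (1) and (C1) give

$$P_i=Ky_i^2\langle y^2\rangle_i/z_t^2+o(K)\quad(i\in L_0),\qquad P_i=o(1)\,Y_i^2/K\quad(i\notin L_0). \tag{11}$$

Since $1-Q(l,l)\le bM$, we have $I_l=P_l+o(K)$ on the core.

Let $q_l=\sum_{i\in L_0}Q(i,l)$, and let $q'_l$ be the same sum with $M$ replaced by $2M(1-M)$. Composing two rounds of mutation gives $\sum_iq_iQ(i,l)=q_l'$. These sums have three properties.

- On $L_j$, condition (C3) gives $K^2q_l=(1+o(1))A_j^2$ and $K^2q'_l=O(A_j^2)$.
- Uniformly on $\Pi$, $K^2(q_l+q_l')=o(1)$. Beyond a large fixed distance $j_0$, this follows from $q_l,q'_l\le|L_0|(2M)^{j_0}$.
- The sum of $K^2(q_l+q'_l)$ beyond $L_{J+1}$ is $O(K^2|L_0|(bM)^{J+2})=o(Z)$.

By (11), an agent in ranks $1,\dots,J$ has $P_i=o(Kq_i)$. These ranks therefore send a flow $o(Kq_l')$ to $l$. Peripheral agents other than $l$ send it at most $bM\zeta^2/K=o(1/K)$. Summed over $l$, this last flow is $O(bM\zeta W/K)=o(W/K)$.

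For $l\in\Pi$, write $I_l=Q(l,l)P_l+I'_l$. We have shown that

$$KI'_l=o(1),\qquad K\sum_{l\in\Pi\setminus L_{J+1}}I_l'=o(W). \tag{12}$$

Moreover, if $P_i=K(\xi_t+O(\delta))$ throughout the core, for some bounded $\xi_t$, then

$$KI_l=A_j^2(\xi_t+O(\delta))\quad(l\in L_j,\ 1\le j\le J),\qquad K\sum_{l\in L_{J+1}}I'_l=Z\xi_t+O(\delta W). \tag{13}$$

*Step 2: the core.* Up to errors $o(1)$, the core activities $x_i=N_i/K$ evolve by

$$x_i\mapsto y_i+y_i^2\langle y^2\rangle_i/z_t^2,\qquad y_i=x_i(1-x_i). \tag{14}$$

Suppose first that the core dominates, and put $v_t=\max_i|x_i-1/2|$. Up to $o(1)$, we have $y_i=1/4+O(v_t^2)$ and $z_t=1/8+O(v_t^2)$. Hence $v_{t+1}=O(v_t^2)+o(1)$, and $v_t\le\delta$ throughout. So (13) holds with $\xi_t=1/4=x^2$.

In the other two cases, let $X$ be the inverse of $\phi$ on $(1/3,1)$. It is smooth and decreasing. The uniform state $x_i=X(z_t)$ is a fixed point of (14), and its production is $KX(z_t)^2$.

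At $x_i=x$ and $z_t=\phi(x)$, each row of the Jacobian of (14) has absolute sum

$$|1-2x|\Big(1+\frac{4x^3(1-x)^3}{\phi(x)^2}\Big)=\frac{|1-2x|(1+3x)}{1-x}. \tag{15}$$

For $0<x<1$, this is less than 1 exactly when $1/3<x<1/\sqrt3$. For small $\delta_1$, the map therefore contracts in the maximum norm by a factor $\rho<1$ that does not depend on $b$:

$$\max_i|x_i(t+1)-X(z_t)|\le\rho\max_i|x_i(t)-X(z_t)|+o(1).$$

Births and deaths number $O(|L_0|K)=o(T_t)$ per step, so $z_t$ changes by $o(1)$ per step. Iterating, both $x_i(t)$ and $x_i(t+1)$ equal $X(z_t)+O(\delta)$. So (13) holds with $\xi_t=X(z_t)^2$.

*Step 3: the periphery stays dilute.* By (11) and (12), an active peripheral agent has mean arrivals $o(N_l^2/K)$, against mean deaths $N_l^2/K$. It thus gains at most $2h$ units during any uninterrupted period of activity. By (4), such a period starts with at most $\max(\delta\zeta,h+1)$ units. Hence $N_l\le2\delta\zeta$ on $\Pi$.

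To bound $F$, put

$$V=\sum_{l\in L_{J+1}}N_l(N_l-1)+\sum_{l\in\Pi\setminus L_{J+1}}N_l^2.$$

Then $V\ge F$ and $\sum_{l\in\Pi}N_l^2\le2V+R$. Mark one unit of each active agent in $L_{J+1}$. Suppression lowers $F$ by at least the number of deaths of unmarked peripheral units, whose mean is $V/K$.

A birth raises $F$ only if it lands beyond $L_{J+1}$, or on an agent of $L_{J+1}$ that is active at that moment. There are $O(W)$ such active agents throughout the step, because the periphery receives $o(W)$ units. By (11) and (12), these births have mean $o(V+W)/K$. The drift of $F/W$ is therefore at most $(o(1)-F/(2W))/K$, and Lemma 2 gives $F\le3\delta W$.

*Step 4: the ranks.* For $l\in L_j$ with $1\le j\le J$, put $u_l=N_l/A_j$. By (13) and Lemma 1, its drift, for both upper and lower bounds, is

$$\frac{A_j}K\big(\xi_t-u_l^2+O(\delta)\big). \tag{16}$$

The count $R$ rises when a birth lands on an inactive agent of $L_{J+1}$. Such an agent has no production, and the active ones absorb only $o(W/K)$ of the flow $I'$. These births thus have mean $(Z\xi_t+O(\delta W))/K$.

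An agent with one unit becomes inactive with probability $1/K$. At most $F$ agents of $L_{J+1}$ have more units, and for them the probability is smaller. So the drift of $R/W$ is

$$\frac1K\Big(\xi_t\frac ZW-\frac RW+O(\delta)\Big). \tag{17}$$

*Step 5: closing the feedback loop.* We claim that $\xi_t=x^2+O(\delta)$. Step 2 proved this when the core dominates.

Suppose that $L_J$ dominates. For $l,k\in L_J$, the term $\xi_t$ cancels from the drift of $u_l-u_k$, which is

$$\frac{A_J}K\big(-(u_l+u_k)(u_l-u_k)+O(\delta)\big).$$

As $u_l+u_k\ge1/2$, Lemma 2 gives $u_l-u_k=O(\delta)$. By (9), it follows that $z_t=\phi(x)u_l/x+O(\delta)$ for each $l\in L_J$.

If $u_l$ exceeds $x$ by a large multiple of $\delta$, then $z_t\ge\phi(x)$. Since $X$ decreases, $\xi_t\le x^2$, and (16) is negative. The opposite deviation is treated in the same way. Lemma 2 gives $u_l=x+O(\delta)$, and hence $z_t=\phi(x)+O(\delta)$.

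Suppose instead that the periphery dominates. Then $Z/W\to1$, and Step 3 gives $z_t=\phi(x)R/(Wx^2)+O(\delta)$. The same sign argument, applied to (17), gives $R/W=x^2+O(\delta)$. Again $z_t=\phi(x)+O(\delta)$.

This proves the claim, and Step 2 now gives $x_i=x+O(\delta)$ on the core. Applying Lemma 2 to (16) and (17) once more gives $u_l=x+O(\delta)$ in every rank up to $J$, and $R=Zx^2+O(\delta W)$. Together with Step 3, this is $\Delta=O(\delta)$. ∎

**Proof of Theorem 1(b).** Use cubes and $x=1/2$. Both $D$ and $2^n$ are $b^{o(1)}$. The left side of (9) is proportional to $\ell$ and equals $\ell\,b^{\alpha+\max_je_j+o(1)}$. The right side is $b^{3\alpha/2+o(1)}$.

By (3) and (10), $\gamma>\gamma_c$ says precisely that $e_j<\alpha/2$ for all $j$. The value of $\ell$ that balances the two sides therefore grows as a power of $b$, and rounding it preserves (9). So Theorem 2 applies, and the core activities stay above $K/3$.

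Agents outside the core contribute $O(|L_0|K^2bM+\zeta W)=o(|L_0|K^2)$ to $\sum_iN_i^2$. The core is closed under complementation, and the total activity is polynomial in $b$. Hence $s=1-O(\delta)$, where the $\delta$ of Theorem 2 can be taken as small as we wish. ∎

For the parameters $b=12$ and $K=10^3$ of [1], the maximum in (3) is at $j=4$, and $b^{-\gamma_c}=K^{1/4}/b^2\approx0.04$. The upper transition reported there is at $M\simeq0.03$. Our theorem does not fix the prefactor, so this comparison tests only the order of magnitude.

Theorem 2 also gives the carrying capacity of these networks:

$$T=\big(\phi(x)+O(\delta)\big)\sqrt D\,K^{3/2},\qquad 0.103<\phi(x)<0.149.$$

The number of active agents is $\sum_{j\le J}|L_j|+Zx^2+O(\delta W)$, which is polynomial although $2^b$ agents are available. For cubes, $T=K^{3/2}b^{o(1)}$. For balls, $T$ is of order $b^{m/4}K^{3/2}$. This answers, for the networks constructed here, the question of [1] on the roles of string length and mismatch window.

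We end with the distributions. The activity distribution has $J+1$ sharp peaks separated by empty gaps. The $j$-th peak contains exactly $|L_j|$ agents, with activities

$$(x+O(\delta))\,K\sqrt{w_j}\,M^{j/2},\qquad j=0,\dots,J.$$

Below them lie $Zx^2+O(\delta W)$ agents with a single unit. Successive levels differ by a factor of order $\sqrt M$, because an inflow proportional to $M^j$ is balanced by a quadratic loss.

The connectivity among these permanently active agents is also concentrated on a few values. For balls, an agent of rank $1\le j\le J$ has exactly

$$\sum_{a+a'\le m,\ a'-a\le J-j}\binom{r+j}{a}\binom{b-r-j}{a'}$$

partners in $L_0\cup\dots\cup L_J$. Here $a$ and $a'$ count the flips of its complement towards and away from the nearest centre. This number is of order $b^{\min\{m,\lfloor(m+J-j)/2\rfloor\}}$.

As an example, take $m=2$ as in [1], one complementary pair of balls, $K\sim b^{5/2}$ and $M=\mu b^{-3/2}$. Then $J=3$, the last rank dominates, and (9) becomes $\mu^{3/2}=6(1-x)^2$. The network is therefore long-lived whenever

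$$(8-4\sqrt3)^{2/3}<\mu<(8/3)^{2/3}.$$

Its four ranks have activities $xK$, $\sqrt2\,xKM^{1/2}$, $\sqrt3\,xKM$ and $2xKM^{3/2}$.

## 4 Conclusions

We have proved that the network of complementary agents has a phase transition, and located it at

$$M_c=b^{o(1)}\min_{j\ge1}\max\{K^{1/j}b^{-2},\ K^{-1/(2j)}b^{-1}\}.$$

Above this rate, no initial configuration sustains highly active agents. Below it, there are long-lived networks with an explicit hierarchy and carrying capacity. Such networks exist at every non-resonant polynomially small rate below $M_c$. On this scale, the lower transition seen in [1] therefore does not mark the disappearance of stable networks. It may instead reflect a failure to form them.

The order of the two update steps matters. If reinforcement used the activities from before suppression, the uniform core map at fixed $z$ would be $x\mapsto x-x^2+x^4/z^2$. Its positive fixed point has slope $1+2x>1$, so the stabilizing mechanism of (15) would be absent.

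Several questions remain open. We have not determined the factor $b^{o(1)}$, treated the resonant exponents, or shown that random initial conditions lead to the networks of Theorem 2. In the disordered phase we control the largest activity, but not the correlation $s$ or the shape of the spikes.
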